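\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exe}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bb}[1]{\mathbb{#1}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\DeclareMathOperator{\Hess}{Hess}

\title[Uniform stationary phase and the Hessian]{On the dependence of uniform stationary phase estimates on the Hessian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Following work of Colin de Verdi\`ere, Arnold asked whether the oscillatory integrals attached to a deformation of an isolated singularity in $n$ variables are uniformly $O(h^{n/2}H^{-1/2})$. Here $H$ is the least absolute value of the Hessian determinant at a critical point. We prove that this estimate cannot be restored by replacing $1/2$ with any absolute constant, even if all complex critical points are counted. More precisely, the optimal exponent in dimension $n$ is finite, but grows at least logarithmically with $n$. We also show that no fixed power of the Hessian gives a square-root bound for complete exponential sums modulo prime powers.
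\end{abstract}
\maketitle

\section{Introduction}
Let $F$ be a real Morse function of $n$ variables and $\varphi$ a smooth function with compact support. By the principle of stationary phase, a critical point $P$ of $F$ contributes a term of size $h^{n/2}|\det\Hess F(P)|^{-1/2}$ to the integral
$$
I(F,\varphi,h)=\int_{\bb R^n}e^{\ri F(u)/h}\varphi(u)\,\rd u
$$
as $h\to0$. This asymptotic formula is not uniform when $F$ varies in a family and critical points collide. One may nevertheless hope for a uniform inequality
\begin{equation}\label{eq:CdV}
|I(F,\varphi,h)|\le C\,h^{n/2}\sum_{P}|\det\Hess F(P)|^{-1/2}.
\end{equation}
Colin de Verdi\`ere \cite{CdV77} obtained estimates of this kind for stable families with simple or parabolic singularities, and Arnold \cite[Problem 1981-3]{Arn04} asked whether they hold in general; see \cite[Ch.~6]{AGV88} for background. We let $P$ run over the complex critical points, which can only weaken the inequality. With this convention, \eqref{eq:CdV} holds for polynomials in one variable by a theorem of Phong and Stein \cite{PS97}.

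There are also estimates with a larger power of the Hessian. If $|\det\Hess F|\ge H$ on the whole domain of integration, Alazard, Burq and Zuily \cite{ABZ17} bound the integral by $Ch^{n/2}H^{-n-1}$, and by $Ch^{n/2}H^{-1}$ when $\nabla F$ is injective. For polynomial phases the exponent $1$ works under their hypothesis in every dimension; see Remark~\ref{rmk:everywhere}. In the arithmetic setting, Loxton and Smith \cite{LS82} and Loxton \cite{Lox00} proved square-root bounds for exponential sums modulo prime powers, up to a power of a discriminant which grows with $n$. D\k{a}browski and Fisher \cite{DF97} proved a stationary phase formula for moduli that are large in terms of the Hessians.

This leads to a much weaker form of Arnold's question: does \eqref{eq:CdV} hold for all isolated singularities if $1/2$ is replaced by some absolute constant?

\subsection{Main result}
Let $F_\lambda$ be a real analytic deformation of a critical point of finite Milnor number in $n$ variables. Write $H(F_\lambda)$ for the minimum of $|\det\Hess F_\lambda|$ over the nearby complex critical points. We call $\theta$ \textit{admissible in dimension $n$} if every such deformation satisfies
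\begin{equation}\label{eq:theta}
|I(F_\lambda,\varphi,h)|\le C\,h^{n/2}H(F_\lambda)^{-\theta},
\end{equation}
where $C$ may depend on the deformation and on $\varphi$, but not on $\lambda$ or $h$; see Definition~\ref{defn:admissible}. Thus \eqref{eq:CdV} is the case $\theta=1/2$. Let $\theta(n)$ be the infimum of the admissible exponents.

We answer the question above in the negative.

\begin{thm}\label{thm:main}
For every $n$ we have $\theta(n)\le2n$. If $R\ge1$ is an integer and $n\ge R\,2^{R+2}$, then $\theta(n)\ge R/22$. In particular,
$$
\liminf_{n\to\infty}\frac{\theta(n)}{\log_2n}\ge\frac1{22},
$$
and no exponent is admissible in all dimensions.
\end{thm}

The upper bound follows from standard arguments, and the content of the theorem is the lower bound. It comes from deformations of the Fermat singularities $u_1^d+\dots+u_n^d$ by terms of lower degree. In Section~\ref{sec:applications} we deduce the same failure for all versal deformations of these singularities. We also show there that the same polynomials have large complete exponential sums modulo prime powers.

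\begin{rmk}
We do not determine the order of growth of $\theta(n)$ between $\log n$ and $n$. Nor have we tried to optimize the constant $1/22$, or the dimension in which a given exponent first fails.
\end{rmk}

\subsection{Outline of the proof}
The polynomials are assembled from $R$ blocks of the shape
$$
\sum_{i=1}^m\bigl(xy_iz_i+t^ay_i+z_i^N\bigr),
$$
where $t$ is a small parameter. A block has no critical point. It is linear in the $y_i$, so integration over them confines the other variables to the hyperbola $xz_1=\dots=xz_m=-t^a$ and produces the weight $|x|^{-m}$. This weight makes the oscillatory integral large.

Adding the Fermat terms creates critical points. Some of them lie far out on the hyperbola, where the Hessian is not very small. The others have a Hessian small enough to account for the size of the integral. For a plain sum of $R$ blocks, the gains in the integral would multiply, but so would these small Hessians. We therefore couple the blocks, in such a way that a critical point of the second kind in one block imposes a generic linear perturbation on all later blocks. The proof then has two steps.

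\medskip
\noindent\textit{Step 1.}
We give the terms indeterminate coefficients and study the critical points over a field of Puiseux series. Differentiating a critical point with respect to the coefficients bounds the valuation of its Hessian by that of a Jacobian of monomials. Because of the coupling, the result is only a constant multiple of the bound for one block; see Proposition~\ref{prop:hessian}.

\medskip
\noindent\textit{Step 2.}
We use the familiar device of averaging over coefficients to localize the integral. On the resulting region the coupling and the Fermat terms are negligible. The average therefore factors over the blocks, and all $R$ gains survive; see Proposition~\ref{prop:integral}.

\subsection{Organization}
Section~\ref{sec:admissible} defines admissible exponents and proves the upper bound. Section~\ref{sec:hessians} constructs the polynomials and carries out Step~1. Section~\ref{sec:proof} contains Step~2, the proof of Theorem~\ref{thm:main}, and the applications.

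\section{Admissible exponents}\label{sec:admissible}
This section fixes the setting and shows that $\theta(n)$ is finite.

\subsection{Deformations of isolated singularities}
Let $U\subset\bb C^n$ be an open polydisc centered at the origin. By a \textit{deformation} we mean a function $F_\lambda(u)$ which is holomorphic near $\overline U\times\{0\}\subset\bb C^n\times\bb C^l$, is real for real $(u,\lambda)$, and is such that the origin is the only critical point of $F_0$ in $\overline U$. Let $\mu$ be its Milnor number. For small $\lambda$ and small $\eta\in\bb C^n$, the equation $\nabla F_\lambda=\eta$ has exactly $\mu$ solutions in $U$, counted with multiplicity, and they lie close to the origin. We set
$$
H(F_\lambda)=\min\bigl\{|\det\Hess F_\lambda(P)| : P\in U,\ \nabla F_\lambda(P)=0\bigr\}.
$$

\begin{defn}\label{defn:admissible}
A number $\theta>0$ is \textit{admissible for the deformation} if, for every $\varphi\in C_c^\infty(U\cap\bb R^n)$, there is a constant $C$ such that \eqref{eq:theta} holds for all $0<h\le1$ and all sufficiently small real $\lambda$ with $H(F_\lambda)\ne0$. It is \textit{admissible in dimension $n$} if it is admissible for all deformations in $n$ variables.
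\end{defn}

\begin{exe}
For $\lambda>0$, the function $u^3+\lambda u$ has no real critical point. If $\varphi(0)\ne0$, its oscillatory integral still has size $h^{1/3}$ when $\lambda$ is much smaller than $h^{2/3}$. This is why complex critical points are included.
\end{exe}

\begin{lem}\label{lem:monotone}
If $\theta$ is admissible in dimension $n+1$, then every $\theta'\ge\theta$ is admissible in dimensions $n+1$ and $n$.
\end{lem}
\begin{proof}
One may increase $\theta$ because $H(F_\lambda)$ is bounded above. To lower the dimension, apply \eqref{eq:theta} to $F_\lambda(u)+s^2$ with amplitude $\varphi(u)\chi(s)$, where $\chi(0)\ne0$. This doubles $H$. For small $h$, it multiplies the integral by a factor of size $h^{1/2}$. For $h$ bounded away from zero, \eqref{eq:theta} is trivial.
\end{proof}

\subsection{An upper bound}
We recall a standard consequence of integration by parts; compare \cite{ABZ17}. In this subsection, constants depend only on the deformation and on $\varphi$.

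\begin{lem}\label{lem:parts}
For small real $\lambda$ and $0<h\le1$, we have
$$
|I(F_\lambda,\varphi,h)|\le C\int_{\operatorname{supp}\varphi}\bigl(1+|\nabla F_\lambda|^2/h\bigr)^{-n}\,\rd u.
$$
\end{lem}
\begin{proof}
Put $F=F_\lambda$ and $\omega=(1+|\nabla F|^2/h)^{1/2}$. The operator $L=\omega^{-2}(1-\ri\nabla F\cdot\nabla)$ fixes $e^{\ri F/h}$. The derivatives of $F$ of each order are uniformly bounded, so for every multi-index $\nu$,
$$
|\partial^\nu\omega^{-2}|\le C_\nu h^{-|\nu|/2}\omega^{-2},
\qquad
|\partial^\nu(\omega^{-2}\nabla F)|\le C_\nu h^{(1-|\nu|)/2}\omega^{-1}.
$$
By induction on $k$, the transpose of $L$ satisfies $|\partial^\nu({}^tL)^k\varphi|\le C_{k,\nu}h^{-|\nu|/2}\omega^{-k}$. Now integrate by parts $2n$ times.
\end{proof}

\begin{rmk}\label{rmk:everywhere}
Suppose that the $F_\lambda$ are polynomials of bounded degree and that $|\det\Hess F_\lambda|\ge H$ on all of $\operatorname{supp}\varphi$. Then Lemma~\ref{lem:parts}, the substitution $\eta=\nabla F_\lambda(u)$ and B\'ezout's theorem give the bound $Ch^{n/2}H^{-1}$.
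\end{rmk}

\begin{prop}\label{prop:upper}
The exponent $2n$ is admissible in dimension $n$.
\end{prop}
\begin{proof}
Let $F=F_\lambda$ and $H=H(F)>0$. There are $\mu$ distinct critical points $P$, and $\|\Hess F(P)^{-1}\|\le C/H$ at each of them. For a small constant $\epsilon_1$, we therefore have
$$
\|\Hess F(P)^{-1}\Hess F(u)-\mathrm{Id}\|\le\tfrac12
$$
on the complex ball $B(P,2\epsilon_1H)\subset U$. On this ball, $\nabla F$ is injective and $|\det\Hess F|\ge2^{-n}H$. In particular, the balls $B(P,\epsilon_1H)$ are pairwise disjoint.

By the contraction principle, the image of each $B(P,\epsilon_1H)$ under $\nabla F$ contains $\{|\eta|\le\epsilon_2H^2\}$, for a small constant $\epsilon_2$. For such $\eta$, this accounts for all $\mu$ solutions of $\nabla F=\eta$ in $U$. Hence $|\nabla F|>\epsilon_2H^2$ outside these balls.

Apply Lemma~\ref{lem:parts}, and substitute $\eta=\nabla F(u)$ on the real points of each ball. We obtain
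$$
|I(F,\varphi,h)|\le CH^{-1}\int_{\bb R^n}\frac{\rd\eta}{(1+|\eta|^2/h)^{n}}+C\Bigl(\frac h{H^4}\Bigr)^{n/2}\le C'h^{n/2}H^{-2n}.\qedhere
$$
\end{proof}

\section{Hessians of polynomials with generic coefficients}\label{sec:hessians}
We now construct the deformations and bound their Hessians from below. As in Viro's patchworking \cite[Ch.~11]{GKZ94}, the coefficients carry prescribed powers of a parameter $t$.

\subsection{Critical points over Puiseux series}
Let $d\ge2$, and consider
\begin{equation}\label{eq:generic}
F=F_{c,t}=u_1^d+\dots+u_n^d+\sum_{\ell}c_\ell\,g_\ell(t,u).
\end{equation}
Here the $g_\ell\in\bb Z[t,u]$ are finitely many polynomials of degree less than $d$ in $u$, and the $c_\ell$ are independent indeterminates. We call the $g_\ell$ the \textit{terms} of $F$.

Let $k$ be an algebraic closure of $\bb Q(c)$, and let $\bb K$ be the field of Puiseux series in $t$ over $k$. It is algebraically closed. We denote its valuation by $v$, with $v(t)=1$.

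\begin{lem}\label{lem:jacobian}
Let $P=(P_1,\dots,P_n)\in\bb K^n$ be a critical point of $F$. Then $v(P_i)\ge0$ for all $i$. If $J$ is the Jacobian determinant with respect to $u$ of any $n$ terms of $F$, then
$$
v(\det\Hess F(P))+\sum_{i=1}^nv(P_i)\le v(J(P)).
$$
\end{lem}
\begin{proof}
Suppose that $v(P_i)$ is minimal and negative. Then $dP_i^{d-1}$ has smaller valuation than all other summands of $(\partial F/\partial u_i)(P)$, which is impossible.

The derivation $\partial/\partial c_\ell$ extends to $k$. Acting on coefficients, it extends further to a derivation $D_\ell$ of $\bb K$ with $D_\ell t=0$ and $v(D_\ell f)\ge v(f)$. Applying $D_\ell$ to $\nabla F(P)=0$ gives
$$
\Hess F(P)\cdot D_\ell P=-\nabla g_\ell(P).
$$
Let $\ell$ run over the $n$ chosen indices and take determinants. The $i$-th row of the matrix $(D_\ell P_i)$ has valuation at least $v(P_i)$, and the inequality follows.
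\end{proof}

The next lemma transfers such bounds to numerical values of $c$ and $t$. Put $A=\bb Z[1/d][c,t]$.

\begin{lem}\label{lem:specialize}
Let $b\ge0$ be an integer such that $v(\det\Hess F(P))\le b$ at every critical point $P\in\bb K^n$. Then there is $\Delta\in A$, with $\Delta(c,0)\neq0$ as a polynomial in $c$, which has the following properties.
\begin{enumerate}
\item Let $Q$ be a compact set of real vectors $c$ on which $\Delta(c,0)$ does not vanish. There is $\epsilon>0$ such that, for $c\in Q$ and $0<t<\epsilon$, we have $|\det\Hess F_{c,t}|\ge\epsilon t^b$ at all critical points in $\bb C^n$.
\item Let $p\nmid d$ be a prime and $c$ an integer vector such that $\Delta(c,0)$ is a $p$-adic unit. Then $|\det\Hess F_{c,p}|_p\ge p^{-b}$ at all critical points in $\overline{\bb Q}_p^{\,n}$.
\end{enumerate}
\end{lem}
\begin{proof}
The leading forms of the partial derivatives of $F$ are the $du_i^{d-1}$. Hence $A[u]/(\nabla F)$ is a free $A$-module, with basis the monomials whose exponents are all less than $d-1$. Let $\sum_re_rT^r\in A[T]$ be the characteristic polynomial of multiplication by $\det\Hess F$. After any specialization of $A$ to an algebraically closed field, its roots are the values of $\det\Hess F$ at the critical points.

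Over $\bb K$, all roots have valuation at most $b$. Thus $e_0\ne0$ and $v(e_r)\ge v(e_0)-rb$. It follows that $\Delta_r=t^{rb-v(e_0)}e_r$ belongs to $A$, and that $\Delta=\Delta_0$ is not divisible by $t$. For any specialization with $t\ne0$, the value $T$ of $t^{-b}\det\Hess F$ at a critical point satisfies
$$
\Delta+\Delta_1T+\Delta_2T^2+\dots=0.
$$
In case (1), $|\Delta|$ is bounded below and the $|\Delta_r|$ are bounded above for small $t$, so $|T|$ is bounded below. In case (2), $|\Delta|_p=1$ and $|\Delta_r|_p\le1$, so $|T|_p\ge1$.
\end{proof}

\subsection{The construction}
Fix an integer $R\ge1$. Set $\tau=2^{R+1}$ and $d=4R\tau$, and for $1\le j\le R$ put
$$
a_j=2^j,\qquad m_j=R\tau/a_j,\qquad N_j=2\tau/a_j.
$$
These are even integers, with
$$
2\le a_j\le\tau/2,\qquad 2R\le m_j\le R\tau/2,\qquad 4\le N_j\le\tau.
$$
The \textit{$j$-th block} consists of a variable $x_j$ and the set of variables
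$$
W_j=\{y_{j,i},z_{j,i}:1\le i\le m_j\}.
$$
Let $V_j$ be the set of all variables in the blocks $j,j+1,\dots,R$, and put $n_j=|V_j|$. Since $m_{j+1}=m_j/2$ and $m_R=2R$, we have
\begin{equation}\label{eq:nj}
n_j=4m_j-4R+(R-j+1)<4m_j.
\end{equation}
In particular, the total number of variables is $n=n_1<R\,2^{R+2}$.

\begin{defn}\label{defn:family}
With this notation, we define
\begin{equation*}
\begin{split}
F_{c,t}=\sum_{u\in V_1}u^d
&+\sum_{j=1}^R\sum_{i=1}^{m_j}\Bigl(\alpha_{j,i}\,x_jy_{j,i}z_{j,i}+\beta_{j,i}\,t^{a_j}y_{j,i}+\gamma_{j,i}\,z_{j,i}^{N_j}\Bigr)\\
&+\sum_{j=1}^R\sum_{w\in W_j}\sum_{u\in V_j}\delta_{w,u}\,w^{2N_j}u,
\end{split}
\end{equation*}
where $c=(\alpha,\beta,\gamma,\delta)$. We call the last sum the \textit{coupling}.
\end{defn}

As $2N_j+1<d$, this polynomial is of the form \eqref{eq:generic}. With $\lambda=(c,t)$, it is a deformation of the Fermat singularity of degree $d$. The polynomial $F=F_{c,t}$ and the numbers $n$, $d$, $\tau$ keep this meaning from now on.

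\subsection{Location of the critical points}
Fix a critical point $P\in\bb K^n$ of $F$. We use the same letter for a variable and for its value at $P$. Say that the $j$-th block is \textit{small} if
$$
N_j\,v(w)>a_j\qquad\text{for all }w\in W_j.
$$

\begin{lem}\label{lem:small}
Suppose that the blocks $1,\dots,j$ are small. Then:
\begin{enumerate}
\item $v(x_j)=2\tau/(d+N_j)\le1/(2R)$;
\item for every $i$, the terms $x_jy_{j,i}z_{j,i}$, $t^{a_j}y_{j,i}$ and $z_{j,i}^{N_j}$ all have valuation $2\tau-N_jv(x_j)$;
\item $v(w^{2N_j})\ge3\tau$ for all $w\in W_j$.
\end{enumerate}
\end{lem}
\begin{proof}
We use induction on $j$ and drop the index $j$ from the notation. We write $O(f)$ for an element of valuation at least $v(f)$, and $o(f)$ for an element of larger valuation. Put
$$
\rho=\min_{w\in W}v(w),\qquad E=\min\{2N\rho,\,3\tau\}.
$$
By assumption $N\rho>a$, and so $E>a$.

Consider the derivative of the coupling with respect to a variable $u$ of the present block. The summands indexed by later blocks do not involve $u$. Those indexed by earlier blocks contribute $O(t^{3\tau})$, by (3) for these blocks. Those indexed by the present block contribute $O(t^{2N\rho})$, together with $O(u^{2N-1})$ if $u\in W$. In the latter case, the derivative of $u^d$ is also $O(u^{2N-1})$. The critical point equations therefore give
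\begin{align}
\alpha_ixz_i+\beta_it^a&=O(y_i^{2N-1})+O(t^E),\label{eq:y}\\
\alpha_ixy_i+N\gamma_iz_i^{N-1}&=O(z_i^{2N-1})+O(t^E),\label{eq:z}\\
\sum_i\alpha_iy_iz_i+dx^{d-1}&=O(t^E).\label{eq:x}
\end{align}
The right-hand side of \eqref{eq:y} is $o(t^a)$. Hence
\begin{equation}\label{eq:hyperbola}
\alpha_ixz_i=-\beta_it^a(1+o(1)).
\end{equation}
Write $\xi=v(x)$. All the $z_i$ have the same valuation $\zeta=a-\xi$, and $0<\rho\le\zeta\le a$.

We claim that $\rho>\zeta/2$. Otherwise $\rho=v(y_i)$ for some $i$, and $E=2N\rho$ because $2N\rho\le Na=2\tau$. The first term of \eqref{eq:z} then has valuation
$$
\xi+\rho<a+\rho<(N+1)\rho.
$$
Every other term of \eqref{eq:z} has valuation at least $(2N-2)\rho\ge(N+1)\rho$. This contradiction proves the claim. Since also $3\tau>N\zeta$, we conclude that $E>N\zeta$.

Multiplying \eqref{eq:z} by $z_i$ now gives
\begin{equation}\label{eq:xyz}
\alpha_ixy_iz_i=-N\gamma_iz_i^N(1+o(1)).
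\end{equation}
Together with \eqref{eq:hyperbola}, this proves (2), because $N\zeta=2\tau-N\xi$. Next multiply \eqref{eq:x} by $x$, and substitute \eqref{eq:xyz} and \eqref{eq:hyperbola}. As $N$ is even, we obtain
\begin{equation}\label{eq:kappa}
dx^d=N\kappa\,(t^a/x)^N+o(t^{N\zeta}),\qquad\text{where}\quad\kappa=\sum_i\gamma_i(\beta_i/\alpha_i)^N.
\end{equation}
Since $\kappa$ is a non-zero element of $k$, it follows that $d\xi=N\zeta=2\tau-N\xi$. This is (1).

Finally, $\xi\le1/2\le a/4$, so $\zeta\ge3a/4$. By \eqref{eq:xyz}, we have $v(y_i)=(N-1)\zeta-\xi\ge\zeta$. Thus $v(w^{2N})\ge2N\zeta\ge3\tau$ for every $w\in W$, which is (3).
\end{proof}

\begin{prop}\label{prop:hessian}
Every critical point $P\in\bb K^n$ of $F$ satisfies
$$
v(\det\Hess F(P))\le11R\tau.
$$
\end{prop}
\begin{proof}
Let $q$ be the first index whose block is not small, with $q=R+1$ if there is none. We choose $n$ terms of $F$ and apply Lemma~\ref{lem:jacobian}.

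For each $j<q$, take the $2m_j+1$ terms
$$
x_jy_{j,i}z_{j,i}\quad(1\le i\le m_j),\qquad t^{a_j}y_{j,i}\quad(1\le i\le m_j),\qquad z_{j,1}^{N_j}.
$$
They involve only the $j$-th block, and their matrix of exponents has determinant $\pm N_j$. Their Jacobian $J_j$ in the variables of this block is therefore $\pm N_j$ times their product, divided by the product of the variables.

Let $e\le2\tau$ be the common valuation of these terms, given by Lemma~\ref{lem:small}, and let $\xi=v(x_j)$. The valuations of the variables of the block add up to $\Sigma_j=\xi+m_j(e-\xi)$. Hence
$$
v(J_j)-\Sigma_j=(2m_j+1)e-2\Sigma_j=e+(2m_j-2)\xi\le2\tau+\frac{R\tau}{2R}\le3\tau.
$$

If $q\le R$, choose $w\in W_q$ with $N_qv(w)\le a_q$, and take also the $n_q$ terms $w^{2N_q}u$ with $u\in V_q$. They involve only the variables in $V_q$, and their Jacobian in these variables is
$$
J'=(2N_q+1)\,w^{2N_qn_q}.
$$
By \eqref{eq:nj}, we have $v(J')\le2n_qa_q\le8m_qa_q=8R\tau$. If $q=R+1$, put $J'=1$.

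The Jacobian matrix of all the chosen terms is block diagonal, with determinant $\pm J'\prod_{j<q}J_j$. All coordinates of $P$ have non-negative valuation, so Lemma~\ref{lem:jacobian} gives
$$
v(\det\Hess F(P))\le\sum_{j<q}\bigl(v(J_j)-\Sigma_j\bigr)+v(J')\le3R\tau+8R\tau.\qedhere
$$
\end{proof}

\section{Unboundedness of the exponents}\label{sec:proof}
It remains to bound the oscillatory integrals of $F$ from below. Let $\Delta$ be the polynomial given by Lemma~\ref{lem:specialize} for $b=11R\tau$. Set
$$
\Lambda_j=\frac{a_j}2+m_j\Bigl(\tau-\frac{a_j}2\Bigr),\qquad\Lambda=\sum_{j=1}^R\Lambda_j.
$$
Since $m_ja_j=R\tau$, $n=\sum_j(2m_j+1)$ and $\sum_ja_j/2=\tau/2-1$, we have
\begin{equation}\label{eq:Lambda}
\Lambda=\frac{n\tau}2-\frac{R^2\tau}2-\frac{(R-1)\tau}2-1\ \le\ \frac{n\tau}2-\frac R{22}\,b-1.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
We use the convention $\widehat\psi(\eta)=\int\psi(c)e^{\ri\langle c,\eta\rangle}\rd c$. The first lemma treats a single block.

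\begin{lem}\label{lem:block}
Let $m\ge2$, and let $N\ge2$ be even. Let $\psi(\alpha,\beta,\gamma)\ge0$ be a non-zero smooth function with compact support in $(0,\infty)^{3m}$. Define $M\colon\bb R\times\bb R^m\times\bb R^m\to\bb R^{3m}$ by
$$
M(X,Y,Z)=\bigl((XY_iZ_i)_i,\ (Y_i)_i,\ (Z_i^N)_i\bigr).
$$
Then $\widehat\psi\circ M$ is absolutely integrable, and its integral is non-zero.
\end{lem}
\begin{proof}
Since $\widehat\psi$ is a Schwartz function,
$$
|\widehat\psi(M(X,Y,Z))|\le C\prod_{i=1}^m\frac{\min\{1,|XY_iZ_i|^{-2/3}\}}{(1+Y_i^2)(1+Z_i^2)}.
$$
The integral of the right-hand side over $(Y,Z)$ is $O(\min\{1,|X|^{-2m/3}\})$. This is integrable in $X$ because $m\ge2$.

Fix $X\ne0$ and $Z$. Fourier inversion in the variables $\beta$ gives
$$
\int\widehat\psi(M)\,\rd Y=(2\pi)^m\int\psi\bigl(\alpha,(-\alpha_iXZ_i)_i,\gamma\bigr)\,e^{\ri\sum_i\gamma_iZ_i^N}\,\rd\alpha\,\rd\gamma.
$$
Integrate over $Z$ and substitute $\beta_i=-\alpha_iXZ_i$. With $\kappa$ as in \eqref{eq:kappa}, we get
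$$
\iint\widehat\psi(M)\,\rd Y\,\rd Z=\frac{(2\pi)^m}{|X|^m}\int\frac{\psi(\alpha,\beta,\gamma)}{\alpha_1\cdots\alpha_m}\,e^{\ri\kappa X^{-N}}\,\rd\alpha\,\rd\beta\,\rd\gamma=\frac{(2\pi)^m}{|X|^m}\,\widehat\sigma(X^{-N}),
$$
where $\sigma$ is the push-forward of the density $\psi/(\alpha_1\cdots\alpha_m)$ under $\kappa$. The function $\kappa$ is a positive submersion on $(0,\infty)^{3m}$. Thus $\sigma$ is smooth, non-negative, non-zero, and compactly supported in $(0,\infty)$.

Put $s=(m-1)/N>0$. The substitution $r=X^{-N}$ yields
\begin{align*}
\int_{\bb R}|X|^{-m}\,\widehat\sigma(X^{-N})\,\rd X
&=\frac2N\lim_{\epsilon\to0^+}\int_0^\infty r^{s-1}e^{-\epsilon r}\,\widehat\sigma(r)\,\rd r\\
&=\frac2N\,\Gamma(s)\,e^{\ri\pi s/2}\int_0^\infty\sigma(\kappa)\kappa^{-s}\,\rd\kappa,
\end{align*}
and the last expression is non-zero.
\end{proof}

\begin{prop}\label{prop:integral}
Let $\varphi\in C_c^\infty(\bb R^n)$ satisfy $\varphi(0)\ne0$. Every neighborhood of $c=0$ contains a compact set $Q$ of real vectors, on which $\Delta(c,0)$ does not vanish, such that
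$$
\liminf_{t\to0^+}\ t^{-\Lambda}\max_{c\in Q}|I(F_{c,t},\varphi,t^\tau)|>0.
$$
\end{prop}
\begin{proof}
Choose a small vector $c^0=(\alpha^0,\beta^0,\gamma^0,\delta^0)$ with positive entries and with $\Delta(c^0,0)\ne0$. We keep $\delta=\delta^0$ fixed and vary $c'=(\alpha,\beta,\gamma)$. Write $c'_j$ for the part of $c'$ which belongs to the $j$-th block.

For each $j$, choose a function $\psi_j(c_j')$ as in Lemma~\ref{lem:block}, supported close to the corresponding part of $c^0$. Put $\psi=\prod_j\psi_j$ and $Q=\operatorname{supp}\psi\times\{\delta^0\}$. If the supports are small enough, then $Q$ lies in the given neighborhood and $\Delta(c,0)$ does not vanish on $Q$.

Make the change of variables $u=T_t(\mathbf X)$ given by
$$
x_j=t^{a_j/2}X_j,\qquad y_{j,i}=t^{\tau-a_j}Y_{j,i},\qquad z_{j,i}=t^{a_j/2}Z_{j,i}.
$$
Its Jacobian is $t^\Lambda$. Let $M_j$ be the map of Lemma~\ref{lem:block} for the $j$-th block. Then
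$$
t^{-\tau}F_{c,t}(T_t\mathbf X)=\sum_{j=1}^R\langle c_j',M_j\rangle+G_t(\mathbf X),
$$
where $G_t$ comes from the Fermat terms and the coupling. The function $G_t$ is real and independent of $c'$.

We check that $G_t\to0$ pointwise as $t\to0$. Every variable is scaled by a positive integral power of $t$, and $d>\tau$, which takes care of the Fermat terms. Every $w\in W_j$ is scaled by a power of $t$ with exponent at least $a_j/2$, so $w^{2N_j}$ acquires the factor $t^{2\tau}$. This takes care of the coupling.

By Fubini's theorem,
$$
t^{-\Lambda}\int\psi(c')\,I(F_{c,t},\varphi,t^\tau)\,\rd c'=\int_{\bb R^n}\prod_{j=1}^R\widehat\psi_j(M_j)\ e^{\ri G_t(\mathbf X)}\varphi(T_t\mathbf X)\,\rd\mathbf X.
$$
By Lemma~\ref{lem:block} and dominated convergence, the right-hand side tends to the non-zero number $\varphi(0)\prod_j\int\widehat\psi_j\circ M_j$. The proposition follows.
\end{proof}

\begin{thm}\label{thm:fermat}
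Let $\varphi\in C_c^\infty(\bb R^n)$ satisfy $\varphi(0)\ne0$. There are sequences of real parameters $\lambda_\nu=(c_\nu,t_\nu)\to0$ and of positive numbers $h_\nu\to0$ such that $H(F_{\lambda_\nu})>0$ and
$$
h_\nu^{-n/2}\,H(F_{\lambda_\nu})^{R/22}\,|I(F_{\lambda_\nu},\varphi,h_\nu)|\longrightarrow\infty.
$$
\end{thm}
\begin{proof}
Take $Q$ as in Proposition~\ref{prop:integral}, and put $h=t^\tau$. By Proposition~\ref{prop:hessian} and Lemma~\ref{lem:specialize}(1), we have $H(F_{c,t})\ge\epsilon t^b$ for $c\in Q$ and small $t>0$. Hence there is $\epsilon'>0$ such that, for small $t$,
$$
\max_{c\in Q}\ h^{-n/2}H(F_{c,t})^{R/22}|I(F_{c,t},\varphi,h)|\ge\epsilon'\,t^{\Lambda-n\tau/2+Rb/22}\ge\epsilon'\,t^{-1}.
$$
The last inequality is \eqref{eq:Lambda}. Since $Q$ can be taken arbitrarily close to $0$, this gives the required sequences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
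The upper bound is Proposition~\ref{prop:upper}. By Theorem~\ref{thm:fermat}, the exponent $R/22$ is not admissible for $F_{c,t}$, which has fewer than $R\,2^{R+2}$ variables. The lower bound then follows from Lemma~\ref{lem:monotone}.
\end{proof}

\subsection{Applications}\label{sec:applications}
Arnold's question concerns generic families. The failure above is not caused by our particular choice of deformation.

\begin{cor}\label{cor:versal}
The exponent $R/22$ is not admissible for any real analytic versal deformation of $u_1^d+\dots+u_n^d$.
\end{cor}
\begin{proof}
Let $G_s$ be such a deformation. By versality, near the origin we have
$$
F_\lambda=G_{s(\lambda)}\circ\Phi_\lambda+r(\lambda),
$$
where $s$, $r$ and the local diffeomorphisms $\Phi_\lambda$ are real analytic, $s(0)=0$, and $\Phi_0=\mathrm{id}$. The complexification of $\Phi_\lambda$ matches the critical points, so $H(F_\lambda)$ and $H(G_{s(\lambda)})$ differ by a bounded factor. If $\varphi$ has small support, then
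$$
|I(F_\lambda,\varphi,h)|=|I(G_{s(\lambda)},\varphi_\lambda,h)|.
$$
Here the transformed amplitudes $\varphi_\lambda$ form a bounded subset of the Fr\'echet space of smooth functions supported in a fixed small closed ball.

Take $\varphi(0)\ne0$, and let $\lambda_\nu,h_\nu$ be as in Theorem~\ref{thm:fermat}. If $R/22$ were admissible for $G_s$, the continuous linear functionals
$$
h_\nu^{-n/2}H(G_{s(\lambda_\nu)})^{R/22}\,I(G_{s(\lambda_\nu)},\,\cdot\,,h_\nu)
$$
would be pointwise bounded on this space. By the Banach--Steinhaus theorem, they would be uniformly bounded on the $\varphi_\lambda$. This contradicts Theorem~\ref{thm:fermat}.
\end{proof}

We turn to exponential sums. For $f\in\bb Z[u_1,\dots,u_n]$ and a prime $p$, put
$$
S(f,p^\tau)=\sum_{u\in(\bb Z/p^\tau)^n}e^{2\pi\ri f(u)/p^\tau},
$$
and let $H_p(f)$ be the minimum of $|\det\Hess f|_p$ over the critical points of $f$ in $\overline{\bb Q}_p^{\,n}$.

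\begin{cor}\label{cor:padic}
For every sufficiently large prime $p$, there is a polynomial $f\in\bb Z[u]$ with leading form $u_1^d+\dots+u_n^d$ such that $H_p(f)>0$ and
$$
|S(f,p^\tau)|\ge\frac p2\cdot p^{n\tau/2}\,H_p(f)^{-R/22}.
$$
Consequently, there is no absolute constant $\theta$ for which a bound
$$
|S(f,p^k)|\le C(n,d,k)\,p^{nk/2}H_p(f)^{-\theta}
$$
holds for all $n,d,k$ and all $f$ of degree $d$ whose leading form is smooth modulo $p$.
\end{cor}
\begin{proof}
Fix an integer vector $c^0$ with non-zero entries and $\Delta(c^0,0)\ne0$. Let $p>d$ be so large that these entries and $\Delta(c^0,0)$ are $p$-adic units. We take $t=p$. By Proposition~\ref{prop:hessian} and Lemma~\ref{lem:specialize}(2), we have $H_p(F_{c,p})\ge p^{-b}$ whenever $c\equiv c^0\pmod p$.

Let $\Psi$ be the standard character of $\bb Q_p/\bb Z_p$, so that
$$
p^{-n\tau}S(F_{c,p},p^\tau)=\int_{\bb Z_p^n}\Psi\bigl(p^{-\tau}F_{c,p}(u)\bigr)\,\rd u.
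$$
Keep $\alpha=\alpha^0$ and $\delta=\delta^0$, and average over the classes $(\beta,\gamma)$ modulo $p^\tau$ which are congruent to $(\beta^0,\gamma^0)$ modulo $p$. By orthogonality of characters, the average is the integral for $c=c^0$, restricted to the set where all $p^{a_j+1}y_{j,i}$ and $pz_{j,i}^{N_j}$ vanish modulo $p^\tau$. This set is given by
$$
v_p(y_{j,i})\ge\tau-a_j-1,\qquad v_p(z_{j,i})\ge a_j/2.
$$
On it, every $w\in W_j$ has $v_p(w)\ge a_j/2$. Therefore
$$
F_{c^0,p}\equiv\sum_{j=1}^R\Bigl(x_j^d+\sum_{i=1}^{m_j}\bigl(\alpha^0_{j,i}x_jz_{j,i}+\beta^0_{j,i}p^{a_j}\bigr)y_{j,i}\Bigr)\pmod{p^\tau},
$$
and the integral factors over the blocks.

Consider one block and drop the index $j$. The integral over $y_i$ equals $p^{-(\tau-a-1)}$ if
$$
\alpha_i^0xz_i+\beta_i^0p^a\equiv0\pmod{p^{a+1}},
$$
and vanishes otherwise. This congruence has a solution with $v_p(z_i)\ge a/2$ exactly when $\xi=v_p(x)\le a/2$. In that case, the set of solutions has measure $p^{-(a+1-\xi)}$. The factor of the block is thus
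$$
\sum_{\xi=0}^{a/2}p^{-m(\tau-\xi)}\int_{v_p(x)=\xi}\Psi(p^{-\tau}x^d)\,\rd x.
$$
The integral for $\xi=0$ vanishes, since $p\nmid d$ and $\tau\ge2$. For $\xi\ge1$ the integrand is $1$, since $d\ge\tau$. Keeping only $\xi=a/2$, we see that the factor is a real number at least $(1-1/p)\,p^{-\Lambda_j}$.

It follows that some $f=F_{c,p}$ with $c\equiv c^0\pmod p$ satisfies
$$
|S(f,p^\tau)|\ge(1-1/p)^R\,p^{n\tau-\Lambda}\ge\tfrac12\,p^{n\tau/2+Rb/22+1},
$$
by \eqref{eq:Lambda} and $p>2R$. Together with $H_p(f)\ge p^{-b}$, this proves the first assertion. For the second, note that $H_p(f)\le1$ because the critical points are integral. Then take $R\ge22\theta$ and let $p\to\infty$.
\end{proof}

\end{document}
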